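\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{N\'eron--Tate heights and the defect of Yuan's concave transform in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge1$ over a number field $K$, and put $\kappa=[K:\Q]$. Let $\ov L$ be an adelic line bundle on $X$ with $L$ big. A point $x_0\in X(K)$ and a system of parameters $t$ at $x_0$ determine an Okounkov body $\Delta(L)\subset\R^n$. Building on Witt Nystr\"om's Chebyshev transform \cite{Nys14}, Yuan \cite{Yua09b} constructed a concave function $c[\ov L]$ on this body. He proved that the \emph{defect}
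\[
D_t(L)=\int_{\Delta(L)}c[\ov L](\alpha)\,d\alpha-\frac{1}{(n+1)!}\avol_{\hat\chi}(\ov L)
\]
is nonnegative, and conjectured that it vanishes.

Ye \cite{Ye26} disproved the conjecture. He showed that the defect does not depend on the metric, and that on a curve
\begin{equation}\label{eq:ye}
D_t(L)=\kappa\,\hat h\bigl(L-(\deg L)x_0\bigr),
\end{equation}
where $\hat h$ is the N\'eron--Tate height. For $n\ge2$ he gave a lower bound when $L$ is ample and $t$ comes from a flag of smooth subvarieties. That bound is expressed through the curve of the flag, so it leaves open whether a better choice of $(x_0,t)$ always restores Yuan's equality.

We prove two identities that extend \eqref{eq:ye} to every dimension, every big $L$ and every $t$. The first extracts from $D_t(L)$ a height that does not depend on $t$, namely the height of the zero-cycle $L^n-\vol(L)x_0$ in the Albanese variety. The remainder is nonnegative and depends on $L$ only numerically. The resulting lower bound is sharp in every birational class, and it shows that Yuan's equality can fail uniformly for all choices of $(x_0,t)$. The second identity determines exactly how the defect varies with the last point of the flag. It removes the hypotheses of Ye's inequality and strengthens its conclusion.

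\subsection{Transforms and volumes}

Let $\ov M$ be an adelic line bundle with a chosen local generator at $x_0$. Expand a nonzero $s\in H^0(M)_{K_v}$ in powers of $t$. Write $\nu(s)$ for the lexicographically least exponent and $\mathrm{lc}(s)$ for its coefficient. For $\alpha$ in the set $\nu(M)$ of all such exponents, put
\[
F[\ov M](\alpha)=\sum_v n_v\sup_{\nu(s)=\alpha}\log\frac{|\mathrm{lc}(s)|_v}{\|s\|_v}.
\]
Here $\|\cdot\|_v$ is the sup norm, and $n_v$ is $2$ for complex $v$ and $1$ otherwise. The function $F$ is independent of the generator and superadditive in $(\ov M,\alpha)$. The same formula defines the \emph{discrete transform} of any space of sections equipped with a norm at each place.

The body $\Delta(L)$ is the closure of $\bigcup_m\nu(mL)/m$, and has volume $\vol(L)/n!$. We abbreviate
\[
V(\ov L)=\frac{\avol_{\hat\chi}(\ov L)}{(n+1)!}=\limsup_{m\to\infty}\frac{\hat\chi(m\ov L)}{m^{n+1}},
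\]
which is finite by \cite[Thm.~2.2]{Yua08}. We use the following known results.
\begin{enumerate}
\item[(Y1)] For $s\in H^0(mL)_{K_v}$ we have $|\mathrm{lc}(s)|_v\le e^{C_vm}\|s\|_v$, with $C_v=0$ for almost all $v$ \cite[Lem.~2.4]{Yua09b}.
\item[(Y2)] If $\alpha_m\in\Z^n$ and $\alpha_m/m\to\alpha\in\Delta(L)^\circ$, then $\alpha_m\in\nu(mL)$ for large $m$, and $F[m\ov L](\alpha_m)/m\to c[\ov L](\alpha)$ \cite[Cor.~2.2, Prop.~2.5]{Yua09b}.
\item[(Y3)] The function $c[\ov L]$ is integrable and $D_t(L)\ge0$. Equality holds if $F[m\ov L]/m$ is uniformly bounded \cite[Thm.~1.2]{Yua09b}.
\item[(Y4)] The defect is independent of the adelic metric \cite[Thm.~3.3]{Ye26}.
\end{enumerate}
The case of a normal variety with a regular point $x_0$ reduces to ours, since a resolution changes neither the sections nor their norms.

\subsection{The Albanese height}\label{sec:intro-alb}

Let $\iota:X\to A$ be the Albanese map with $\iota(x_0)=0$. Summation in $A$ gives a map $\alb:\mathrm{CH}_0(X)\to A(K)$, and likewise on every smooth birational model over $X$. For a $1$-cycle $\gamma=\sum n_iC_i$ and $Q\in\Pic^0(X)_\R$, put
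\[
\phi_\gamma(Q)=\alb(Q\cdot\gamma)\in A(K)_\R,\qquad \hat h_\gamma(Q)=\sum n_i\,\hat h_{C_i}(Q|_{C_i}).
\]
The $C_i$ are geometric components, and the heights are computed on their normalizations. Both expressions depend only on the numerical class of $\gamma$; see \S\ref{sec:flat}.

We write $\phi_L$ and $\hat h_L$ when $\gamma$ is the positive intersection product $\langle L^{n-1}\rangle$ of \cite{BFJ09}. For nef $L$ this is the ordinary product $L^{n-1}$. The form $\hat h_L$ is positive definite and $\phi_L$ is bijective.

A \emph{Fujita approximation} of $L$ is a sequence of nef and big $\Q$-line bundles $B_j$ on smooth birational models $X_j\to X$, with $L-B_j$ effective and $\deg B_j^n\to\vol(L)$. We call it \emph{bounded} if there are adelic metrics such that every $\ov L-\ov B_j$ is effective and $\inf_jV(\ov B_j)>-\infty$. We will show that bounded approximations exist and that they all give the same limit
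\[
a_L=\lim_j\alb(B_j^n)\in A(K)_\R.
\]
In particular $a_L=\alb(L^n)$ for nef $L$. Define $u_L\in\Pic^0(X)_\R$ by
\[
n\,\phi_L(u_L)=a_L.
\]
For nef $L$, this says that the zero-cycle $(L-u_L)^n-\vol(L)x_0$ has trivial Albanese image. On a curve, $u_L=L-(\deg L)x_0$.

\begin{theorem}\label{thm:first}
For every big $L$ and every system of parameters $t$ at $x_0$,
\[
D_t(L)=\frac{\kappa}{(n-1)!}\,\hat h_L(u_L)+R_t(L),
\]
where $R_t(L)\ge0$ and $R_t(L)$ depends on $L$ only through its numerical class. If $n=1$, then $R_t(L)=0$.
\end{theorem}

The case $n=1$ is \eqref{eq:ye}, with a new proof. In general we obtain the bound
\begin{equation}\label{eq:bound}
\inf_tD_t(L)\ge\frac{\kappa}{(n-1)!}\,\hat h_L(u_L).
\end{equation}
The next theorem shows that \eqref{eq:bound} is an equality on whole numerical classes approximating any given one.

\begin{theorem}\label{thm:sharp}
Every big $L$ has a Fujita approximation $(B_j)$, with points $x_j\in X_j(K)$ over $x_0$ and parameters $t^{(j)}$ at $x_j$, such that $R_{t^{(j)}}(B_j)=0$ for all $j$.
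\end{theorem}

For $x\in X(\ov K)$, let $\delta(L,x)$ be the infimum of $D_t(L_{K'})/[K':\Q]$ over all finite extensions $K'/K$ with $x\in X(K')$ and all parameters $t$ at $x$ defined over $K'$.

\begin{corollary}\label{cor:gap}
Suppose that $\iota$ is not surjective.
\begin{enumerate}
\item There is a dense open $U\subset X_{\ov K}$ such that $\inf_{x\in U(\ov K)}\delta(L,x)>0$ for every big $L$ on $X$.
\item Suppose also that $A(K)$ is Zariski dense, as holds after a finite extension of $K$. Then every big line bundle on $X$ is numerically equivalent to an $L$ with $\inf_{x\in X(\ov K)}\delta(L,x)>0$.
\end{enumerate}
\end{corollary}

\subsection{The curve of the flag}\label{sec:intro-curve}

Let $n\ge2$. Take a log resolution of the divisors $\{t_i=0\}$ that is an isomorphism near $x_0$. This leaves the defect unchanged, and afterwards $t$ comes from a chain of smooth subvarieties
\[
X=X_0\supset X_1\supset\dots\supset X_{n-1}=C\ni x_0,
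\]
with $t_i$ a local equation of $X_i$ in $X_{i-1}$. Since $L$ is only assumed big, no generality is lost.

Let $N_i=\mathcal O_{X_{i-1}}(X_i)|_C$. A section $s$ of $mL$ with $\nu(s)=(\beta,j)$, where $\beta\in\Z^{n-1}$, has a leading jet $s^\circ$. This is the section of
\[
M_{m,\beta}=mL|_C-\sum_i\beta_iN_i
\]
obtained by successive division and restriction. These jets, together with $0$, form a space $W_{m,\beta}$. Let $Z_{m,\beta}$ be its base divisor.

Let $\Delta'\subset\R^{n-1}$ be the projection of $\Delta(L)$ to the first $n-1$ coordinates. For $\beta$ in its interior, the limit $Z(\beta)=\lim Z_{m,\lfloor m\beta\rfloor}/m$ exists and has finite support; see \S\ref{sec:jets}. Put
\[
P(\beta)=L|_C-\sum_i\beta_iN_i-Z(\beta),\qquad d(\beta)=\deg P(\beta),\qquad
\gamma_L=\frac{\langle L^{n-1}\rangle}{(n-1)!}-\vol(\Delta')\,[C].
\]

\begin{theorem}\label{thm:second}
For every big $L$, the form $\hat h_{\gamma_L}$ is positive semidefinite, and the equation
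\[
\phi_{\gamma_L}(u'_L)=\frac{a_L}{n!}-\int_{\Delta'}\alb(P(\beta))\,d\beta
\]
has a solution $u'_L\in\Pic^0(X)_\R$. We have
\[
D_t(L)=\kappa\int_{\Delta'}\hat h_C\bigl(P(\beta)-d(\beta)x_0\bigr)\,d\beta+\kappa\,\hat h_{\gamma_L}(u'_L)+\rho.
\]
The last two terms are independent of $x_0\in C(K)$. The number $\rho$ is nonnegative and depends only on the numerical class of $L$ and on $X_1,\dots,X_{n-1}$.
\end{theorem}

In the setting of \cite[Thm.~1.3]{Ye26}, Kodaira vanishing gives $Z(\beta)=0$ on a simplex inside $\Delta'$. Ye's lower bound is the part of our first term that lies over this simplex.

We do not compute the constant $\rho$ in general. We also do not know whether \eqref{eq:bound} is an equality for every fixed $L$.

Sections \ref{sec:norms} and \ref{sec:approx} contain the estimates needed for line bundles that are not ample. Theorem~\ref{thm:first} is proved in \S\ref{sec:first}: twisting by $\Pic^0(X)$ leaves $c[\ov L]$ unchanged and changes $V(\ov L)$ by a quadratic polynomial. Theorem~\ref{thm:sharp} and Corollary~\ref{cor:gap} are proved in \S\ref{sec:sharp}, and Theorem~\ref{thm:second} in \S\ref{sec:second}.

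\subsection{Notation and terminology}

Adelic metrics are those of \cite{Zha95}. Arithmetic degrees and intersection numbers are taken over $K$, while N\'eron--Tate heights are absolute. On a Jacobian we use the height of the theta polarization, as in \cite{Ye26}. Pull-backs are usually omitted from the notation.

We write $\ov B\le\ov L$, and call $\ov L-\ov B$ effective, if a positive multiple of $\ov L-\ov B$ has a nonzero section of norm at most $1$ at every place. The bundle $\ov L(T)$ is obtained by multiplying the archimedean metrics by $e^{-T/\kappa}$. Constants called $C_v$ always vanish for almost all $v$.

For a $\Q$-subspace of $H^0(M)$, the invariants $\hat\chi$ and $\hat h^0$ refer to the lattice of sections of norm at most $1$ at the finite places, with the maximum of the archimedean norms. For a normed lattice of rank $r$ with successive minima $\lambda_i$, the following hold up to $O(r\log 2r)$ (Minkowski's theorems and \cite{GS91}):
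\[
\hat\chi=-\sum\log\lambda_i,\qquad \hat h^0=\sum\max(0,-\log\lambda_i),
\]
and $\hat\chi$ is additive in exact sequences. In particular, $\hat\chi$ is the sum of the values of the discrete transform, with the same error.

The arithmetic volume $\avol(\ov L)=\lim(n+1)!\,\hat h^0(m\ov L)/m^{n+1}$ is homogeneous, continuous, monotone and birationally invariant. It equals $\ov L^{n+1}$ when $\ov L$ is nef \cite{Mor09,Yua09a}. If $\ov L$ is semipositive and $L$ is ample, then $\avol_{\hat\chi}(\ov L)=\ov L^{n+1}$ \cite{Zha95}. Statements about hermitian models pass to adelic metrics by uniform approximation.

We also use Khovanskii's theorem \cite[Thm.~2.1]{Yua09b} in the following form.
\begin{enumerate}
\item[(K)] Let a semigroup $\Gamma$ generate the group $\Z^r$. Let $\mathcal C$ be a closed cone contained, apart from $0$, in the interior of the cone spanned by $\Gamma$. Then some finitely generated subsemigroup of $\Gamma$ contains all but finitely many lattice points of $\mathcal C$.
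\end{enumerate}

\section{Estimates for sup norms}\label{sec:norms}

We begin with the cost of dividing by a fixed section.

\begin{lemma}\label{lem:div}
Let $\ov L_1,\dots,\ov L_r,\ov E$ be adelic line bundles and $0\ne s\in H^0(E)$. There is a finite set $S$ of places, and for each $\eta>0$ a constant $C(\eta)$, with the following property. If $\sum|m_i|\le m$, $k\ge0$ and $f\in H^0(\sum m_iL_i-kE)_{K_v}$, then
\[
\|f\|_v=\|s^kf\|_v\quad(v\notin S),\qquad \|f\|_v\le e^{\eta m+C(\eta)k}\|s^kf\|_v\quad(v\in S).
\]
\end{lemma}

\begin{proof}
For almost all $v$, the metrics come from a smooth model with integral special fiber on which $s$ does not vanish identically. Sup norms are then computed at the generic point of that fiber, which gives the equality.

At each remaining place it suffices to find a set $Y_v$ on which $\|s\|$ has a positive lower bound and such that $\|f\|_v\le e^{\eta(m+k)}\sup_{Y_v}\|f\|$. If $v$ is finite, approximate the metrics within $\eta/2$ on a normal model. Let $Y_v$ consist of the Berkovich points given by the components of the special fiber.

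If $v$ is archimedean, each point has a chart on which the weights of all the metrics oscillate by less than $\eta$. In this chart, choose a disc centered at the point whose boundary circle avoids $\mathrm{div}(s)$. Small translates of the disc have the same property. By compactness, finitely many compact families of translates have centers covering $X(\mathbb C)$. Take for $Y_v$ the union of their boundary circles, and apply the maximum principle.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $L$ be big, $0\neq s\in H^0(E)$ and $\eta>0$. There is $\delta>0$ such that, for $m$ large, $0\le k\le\delta m$ and every $\Q$-subspace $U$ with $s^kH^0(mL-kE)\subset U\subset H^0(mL)$,
\[
\hat\chi(U)\le\hat\chi(m\ov L-k\ov E)+\eta m^{n+1}.
\]
\end{lemma}

\begin{proof}
Put $U_0=s^kH^0(mL-kE)$. For any $\eta'>0$, Lemma~\ref{lem:div} gives
\[
\hat\chi(U_0)\le\hat\chi(m\ov L-k\ov E)+O\bigl((\eta'm+C(\eta')k+1)m^n\bigr).
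\]
The quotient lattice of $U/U_0$ has rank $O(km^{n-1})$. We claim that its first minimum is at least $e^{-C_0m}$, with $C_0$ fixed. Then $\hat\chi(U/U_0)\le O(km^n)$, and the lemma follows on choosing first $\eta'$ and then $\delta$.

Over a fixed finite extension $K'$, choose a smooth point on each geometric component $Y$ of $\mathrm{div}(s)$. Choose parameters there whose first member defines $Y$. Let $f\notin U_0$ be a lattice vector. Then $\ord_Yf<k\,\ord_Ys$ for some $Y$. Hence the leading coefficient of $f$ at the chosen point, an element of $K'^\times$, does not change when we add an element of $U_0\otimes_K\mathbb C$. Apply (Y1) over $K'$ to $f$ at the finite places, and to arbitrary representatives of its class at the archimedean places. The product formula gives the claim.
\end{proof}

The last estimate, a standard type of extension bound, is needed only in \S\ref{sec:second}.

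\begin{lemma}\label{lem:lift}
Let $\ov L_1,\dots,\ov L_r$ have degree at least $2g+1$ on a curve of genus $g$. Fix bases of the spaces $H^0(L_i)$. For $k_i\ge0$ and $k=\sum k_i>0$, every $f\in H^0(\sum k_iL_i)_{K_v}$ is a polynomial of multidegree $(k_i)$ in these bases, with coefficients of absolute value at most $e^{C_vk}\|f\|_v$.
\end{lemma}

\begin{proof}
Multiplication of sections is surjective for line bundles of degree at least $2g+1$ \cite[Thm.~6]{Mum70}. So the bases embed $Y=\mathrm{Spec}\bigoplus H^0(\sum k_iL_i)$ as a geometrically reduced cone in an affine space. This cone is the image of the total space of $\bigoplus L_i^{-1}$. Hence $|f|\le e^{C_vk}\|f\|_v$ on its intersection with the unit polydisc.

At a finite place, the residue norm and the sup norm of this reduced affinoid are equivalent \cite[6.2.4, Thm.~1]{BGR84}. They are equal at almost all places, because the closure of $Y$ has reduced special fiber there.

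At an archimedean place, restriction of entire functions to $Y$ is surjective. By the open mapping theorem, $f$ has an extension whose supremum on the unit polydisc is at most a constant times the supremum of $f$ on a fixed compact subset of $Y$. By homogeneity this is at most $e^{C_vk}\|f\|_v$.

In both cases, take the component of multidegree $(k_i)$ of the extension. At a real place, take the real parts of its coefficients.
\end{proof}

\section{Approximation of the characteristic volume}\label{sec:approx}

For $L$ big and $T\in\R$, set
\[
V_T(\ov L)=\frac{\avol(\ov L(T))}{(n+1)!}-\frac{T\,\vol(L)}{n!}.
\]
The formulas in terms of successive minima show that $V_T(\ov L)$ is nonincreasing in $T$ and at least $V(\ov L)$. We need to know that nothing is lost in the limit. For finitely generated section rings this is part of the theory of Boucksom and Chen \cite{BC11}. For the general case we borrow the multiplier ideal argument from the proof of Fujita's theorem in \cite{DEL00}.

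\begin{proposition}\label{prop:trunc}
If $L$ is big, then $\lim_{T\to\infty}V_T(\ov L)=V(\ov L)$.
\end{proposition}

\begin{proof}
Choose a very ample $H_0$ such that $G=K_X+(n+1)H_0$ has a nonzero section $s_1$. Choose $a$ such that $aL-G$ has a nonzero section $s_2$, and put $s=s_1s_2$. Let $\mathcal J_p=\mathcal J(\|pL\|)$ be the asymptotic multiplier ideal. By \cite[\S11.2]{Laz04}, the sheaf $\mathcal O(pL+G)\otimes\mathcal J_p$ is globally generated, and all sections of $kpL$ vanish along $\mathcal J_{kp}\subset\mathcal J_p^k$. Thus
\[
s^kH^0(kpL)\subset s_2^k\,H^0\bigl(\mathcal O(k(pL+G))\otimes\mathcal J_p^k\bigr)\subset H^0(mL),\qquad m=k(p+a).
\]
On a log resolution of $\mathcal J_p$, the sections in the middle belong to the section ring of a globally generated line bundle. Hence, for fixed $p$, the spaces $s^kH^0(kpL)$ lie in one finitely generated graded subalgebra of $\bigoplus_m H^0(mL)$.

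Let $U$ be the $\Q$-span of the lattice vectors of $H^0(mL)$ of norm at most $e^{mT/\kappa}$. Using monomials in the generators, we see that $U\supset s^kH^0(kpL)$ for all $k\geq1$, once $T\ge0$ is large in terms of $p$. The successive minima of $U$ are those of $H^0(mL)$ that do not exceed $e^{mT/\kappa}$. Therefore
\[
\hat\chi(U)\ge\hat h^0\bigl(m\,\ov L(T)\bigr)-mT\,h^0(mL)-O(m^n\log m).
\]
Given $\eta>0$, take $p$ so large that Lemma~\ref{lem:sub} applies with $\ov E=a\ov L$. Letting $k\to\infty$ gives
\[
V_T(\ov L)\le\Bigl(\frac p{p+a}\Bigr)^{n+1}V(\ov L)+\eta.
\]
Now let $p\to\infty$ and $\eta\to0$.
\end{proof}

In particular $V$ and $D_t$ are homogeneous of degree $n+1$, so they extend to big $\Q$-line bundles.

\begin{corollary}\label{cor:approx}
Let $L$ be big.
\begin{enumerate}
\item If $\ov B_j\le\ov L$ on birational models and $\vol(B_j)\to\vol(L)$, then $\limsup V(\ov B_j)\le V(\ov L)$.
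\item If $\ov E$ is effective, then $V(\ov L-\eps\ov E)\to V(\ov L)$ as $\eps\to0^+$ through rationals.
\item For large $T$ there are $\ov B_T\le\ov L$ on smooth birational models, with $\ov B_T(T)$ nef, such that
\[
T\bigl(\vol(L)-\vol(B_T)\bigr)\to0,\qquad V(\ov B_T)\to V(\ov L)\qquad(T\to\infty).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $\ov B\le\ov L$ put $q=(\vol(L)-\vol(B))/n!\ge0$. Monotonicity of $\avol$ gives
\begin{equation}\label{eq:mono}
V(\ov B)\le V_T(\ov B)\le V_T(\ov L)+Tq.
\end{equation}
Together with Proposition~\ref{prop:trunc}, this proves (1). Part (2) follows from (1) and Lemma~\ref{lem:sub} with $U=H^0(mL)$.

For (3), note that $\avol(\ov L(T))>0$ for large $T$. Arithmetic Fujita approximation (\cite[Thm.~C]{Yua09a}, \cite{Che10}) gives a nef $\ov B_T(T)\le\ov L(T)$ whose arithmetic volume is within $1/T$ of that of $\ov L(T)$. By nefness, $V_{T'}(\ov B_T)$ is constant for $T'\ge T$. Hence
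\[
V(\ov B_T)=V_T(\ov B_T)\ge V_T(\ov L)+Tq-o(1).
\]
On the other hand, \eqref{eq:mono} at $T/2$ gives $V(\ov B_T)\le V_{T/2}(\ov L)+Tq/2$. Thus $Tq\to0$, and then $V(\ov B_T)\to V(\ov L)$.
\end{proof}

\section{The first identity}\label{sec:first}

\subsection{Flat metrics}\label{sec:flat}

We collect some classical facts; compare \cite{Zha95} and \cite[\S1.1]{Zha26}. Identify $\Pic^0(X)$ with $A^\vee(K)$. Give each $Q$ its canonical metric $\ov Q$, rigidified at the origin of $A$. The N\'eron--Tate pairing $\langle b,Q\rangle=\widehat{\deg}(\ov Q|_b)$ is a perfect pairing between $A(K)_\R$ and $\Pic^0(X)_\R$.

Fix a symmetric very ample $H$ on $A$. Its canonical extension $\ov H$ is nef, and $\widehat{\deg}(\ov H|_b)=\kappa\hat h_H(b)$. Let $\tau_b$ be translation by $b\in A(K)$, and put $Q_b=\tau_b^*H-H$. Then
\begin{equation}\label{eq:square}
\tau_b^*\ov H=\ov H+\ov Q_b+\ov H|_b,\qquad \langle b,Q_b\rangle=2\kappa\hat h_H(b).
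\end{equation}
The $Q_b$ form a subgroup of finite index in $A^\vee(K)$. Pull \eqref{eq:square} back by $[N]$ and divide by $N^2$. It follows that for each $Q\in\Pic^0(X)_\Q$ there is $\lambda_Q\ge0$ such that
\begin{equation}\label{eq:nef}
(\ov H+r\ov Q)(r^2\lambda_Q)\text{ is nef for all }r\in\Q.
\end{equation}

This has two consequences. First, if $B$ is ample and $\ov B$ is semipositive, then $\ov B+\ov Q$ is semipositive. Indeed, choose a rational $\eps>0$ with $B+Q-\eps H$ ample, and a semipositive extension $\ov P$ of that bundle. The extensions $(1-\eta)(\ov B+\ov Q)+\eta(\eps\ov H+\ov P)$ of $B+Q$ are semipositive by \eqref{eq:nef}. They converge uniformly to $\ov B+\ov Q$ as $\eta\to0^+$.

Second, letting $r\to\pm\infty$ in \eqref{eq:nef} shows that every mixed curvature measure with a factor $c_1(\ov Q)$ vanishes. The induction formula for heights then gives
\begin{equation}\label{eq:flat}
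\ov Q\cdot\ov M_1\cdots\ov M_e\cdot Y=\langle\alb(M_1\cdots M_e\cdot Y),Q\rangle
\end{equation}
for every $e$-cycle $Y$ and all integrable $\ov M_i$ on a birational model. In particular $\langle\phi_\gamma(Q),Q'\rangle=\ov Q\cdot\ov Q'\cdot\gamma$ is symmetric. By the Hodge index theorem of Faltings and Hriljac \cite{Fal84,Hri85}, it equals $-2\kappa\hat h_\gamma(Q)$ when $Q'=Q$. Hence
\begin{equation}\label{eq:polar}
\kappa\hat h_\gamma(u+Q)=\kappa\hat h_\gamma(u)-\langle\phi_\gamma(u),Q\rangle+\kappa\hat h_\gamma(Q).
\end{equation}

The map $\phi_\gamma$ comes from a homomorphism $A^\vee\to A$, which acts on first homology by cup product with the class of $\gamma$. Homological and numerical equivalence agree for $1$-cycles with rational coefficients. So $\phi_\gamma$ and $\hat h_\gamma$ are linear functions of the numerical class of $\gamma$, and $\hat h_\gamma\ge0$ when $\gamma$ is pseudoeffective.

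The class $\langle L^{n-1}\rangle$ dominates a positive multiple of a smooth complete intersection curve of very ample divisors. Restriction of $\Pic^0(X)$ to such a curve has finite kernel. Thus $\hat h_L$ is positive definite, and $\phi_L$ is bijective by \eqref{eq:polar}.

Finally, for every Fujita approximation, the push-forwards to $X$ satisfy
\begin{equation}\label{eq:curveclass}
B_j^{n-1}\longrightarrow\langle L^{n-1}\rangle\quad\text{numerically}.
\end{equation}
Indeed, fix a line bundle $M$ on $X$. Siu's inequality gives, uniformly in $j$,
\[
\vol(L+rM)\ge\vol(B_j)+nr\,B_j^{n-1}\cdot M-O(r^2)\qquad(|r|\le1);
\]
see \cite[\S3]{BFJ09}. The left side has derivative $n\langle L^{n-1}\rangle\cdot M$ at $r=0$ \cite[Thm.~A]{BFJ09}. Let $j\to\infty$, and then let $r\to0$ from both sides.

\subsection{Invariance of the concave transform}

\begin{proposition}\label{prop:inv}
For $Q\in\Pic^0(X)$ we have $\Delta(L+Q)=\Delta(L)$ and $c[\ov L+\ov Q]=c[\ov L]$.
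\end{proposition}

\begin{proof}
Fix a basis $(\sigma_i)$ of $H^0(A,H)$. Since $H$ is globally generated, for every $v$ and $b\in A(K)$ there is an $i$ with $\|\sigma_i(b)\|_v\ge e^{-C_v}\|\sigma_i\|_v$. Here $C_v$ is independent of $b$. The sections $\iota^*\tau_b^*\sigma_i$ therefore show that
\[
F[\iota^*\tau_b^*\ov H](0)\ge\widehat{\deg}(\ov H|_b)-C_0.
\]
By \eqref{eq:square}, this means that $F[\ov H+\ov Q_b](0)\ge-C_0$ for all $b$.

Fix a nonzero section of $aL-H$ for some $a$, and let $\alpha_0$ be its valuation. Take $m$ divisible enough that $mQ$ is of the form $Q_b$. Superadditivity gives
\[
F[m(\ov L+\ov Q)](\alpha+\alpha_0)\ge F[(m-a)\ov L](\alpha)-C_1\qquad\bigl(\alpha\in\nu((m-a)L)\bigr),
\]
with $C_1$ independent of $m$ and $\alpha$. By (Y2), we get $\Delta(L)\subset\Delta(L+Q)$ and $c[\ov L]\le c[\ov L+\ov Q]$. For the reverse, apply this to $\ov L+\ov Q$ and $-Q$.
\end{proof}

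Consequently
\begin{equation}\label{eq:DV}
D_t(L+Q)-D_t(L)=V(\ov L)-V(\ov L+\ov Q).
\end{equation}
By (Y4), the right side is independent of the metric on $L$. The same holds on each smooth birational model over $X$. Such a model has a $K$-point over $x_0$, namely the center of the valuation $\nu$, whose residue field is $K$.

\subsection{Variation of the characteristic volume}

For $B$ nef and big on a smooth birational model, put
\[
\Lambda_B(Q)=\frac{\langle\alb(B^n),Q\rangle}{n!}-\frac{\kappa\,\hat h_{B^{n-1}}(Q)}{(n-1)!}.
\]

\begin{lemma}\label{lem:nefcase}
For any adelic metric on $B$ and any $Q\in\Pic^0(X)_\Q$, we have $V(\ov B+\ov Q)=V(\ov B)+\Lambda_B(Q)$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is ample. By \eqref{eq:DV} we may take $\ov B$ semipositive. Then $(n+1)!\,V(\ov B+\ov Q)=(\ov B+\ov Q)^{n+1}$, which we expand using \eqref{eq:flat}. A term with $i\ge3$ factors $\ov Q$ vanishes, because the $1$-cycle $B^{n+1-i}Q^{i-2}$ is numerically trivial. The remaining terms give the formula.

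In general, there is an effective $\ov E$ such that $B-\eps E$ is ample for all small $\eps>0$. Apply Corollary~\ref{cor:approx}(2) to $\ov B$ and to $\ov B+\ov Q$.
\end{proof}

For big $L$, the difficulty is that a zero-cycle of small degree can have a large Albanese image. We control the image by the product of the degree and the height, as in N\'eron's bound for heights attached to $\Pic^0$. The rate in Corollary~\ref{cor:approx}(3) makes this product tend to zero.

Fix $Q\in\Pic^0(X)_\Q$. Let $\ov B_T$ and $\ov B'_T+\ov Q$ be given by Corollary~\ref{cor:approx}(3) for $\ov L$ and $\ov L+\ov Q$ respectively.

\begin{lemma}\label{lem:key}
We have $\Lambda_{B_T}(Q)-\Lambda_{B'_T}(Q)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We drop the subscript $T$. By \eqref{eq:curveclass}, only the linear terms need to be compared.

Represent $\ov L-\ov B$ and $\ov L-\ov B'$ by effective adelic $\Q$-divisors $\ov E$ and $\ov E'$ on a common smooth model. Principalize the ideal $\mathcal O(-kE)+\mathcal O(-kE')$, for $k$ sufficiently divisible. Then
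\[
G=E-\min(E,E'),\qquad G'=E'-\min(E,E')
\]
have disjoint supports. The bundle $B''=B+G=B'+G'$ is nef, since no curve lies in both supports. Also $L-B''$ is effective, so $\vol(B)\le\vol(B'')\le\vol(L)$. Since $B''$ and $B'$ agree near $G$, we have identities of cycle classes
\begin{equation}\label{eq:tele}
B''^{\,e}-B^e=\sum_{i+j=e-1}G\cdot B^iB'^j\qquad(e=n-1,\,n).
\end{equation}
Every summand is pseudoeffective. For $e=n$, each one therefore has degree $o(1/T)$. For $e=n-1$, the push-forward of each one tends to $0$ numerically, by \eqref{eq:curveclass}.

Fix $i+j=n-1$ and put
\[
z=G\cdot B^i(B'+Q)^j,\qquad \ov\Omega=\ov B(T)^i\cdot(\ov B'+\ov Q)(T)^j.
\]
All factors of $\ov\Omega$ are nef. By \eqref{eq:nef} and \eqref{eq:flat},
\begin{equation}\label{eq:disc}
0\le\ov H\cdot\ov\Omega\cdot G+r\langle\alb(z),Q\rangle+r^2\lambda_Q\deg z\qquad(r\in\Q).
\end{equation}
Fix a nef $\ov M$ on $X$ with $\ov L\le\ov M$ and $\ov L+\ov Q\le\ov M$. Then $\ov M(T)-\ov B(T)$ is represented by an effective adelic divisor whose underlying divisor dominates $G$. Moreover $\ov M(T)$ dominates each factor of $\ov\Omega$. Hence
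\[
\ov H\cdot\ov\Omega\cdot G\le\ov H\cdot\ov\Omega\cdot\bigl(\ov M(T)-\ov B(T)\bigr)\le\ov H\cdot\ov M(T)^n=O(T).
\]
The discriminant of \eqref{eq:disc} now gives
\[
\langle\alb(z),Q\rangle^2\le O(T)\deg z\longrightarrow0.
\]
The difference $\alb(z)-\alb(G\cdot B^iB'^j)$ vanishes if $j=0$. Otherwise it equals $j\,\phi_{G\cdot B^iB'^{j-1}}(Q)$, which tends to $0$. Summing over $i$ in \eqref{eq:tele}, we obtain $\langle\alb(B''^n-B^n),Q\rangle\to0$.

The same argument applies to $G'$, with $\ov M(T)-(\ov B'+\ov Q)(T)$ as the dominating divisor. It gives $\langle\alb(B''^n-B'^n),Q\rangle\to0$. Subtracting proves the lemma.
\end{proof}

\begin{proposition}\label{prop:var}
The limit $a_L$ of \S\ref{sec:intro-alb} exists and is independent of the bounded approximation. For all $Q\in\Pic^0(X)_\Q$,
\begin{equation}\label{eq:var}
D_t(L+Q)=D_t(L)-\frac{\langle a_L,Q\rangle}{n!}+\frac{\kappa\,\hat h_L(Q)}{(n-1)!}.
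\end{equation}
Moreover $a_{L+Q}=a_L+n\phi_L(Q)$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:approx}(1) to $\ov B_T+\ov Q\le\ov L+\ov Q$ and to $\ov B'_T\le\ov L$. With Lemma~\ref{lem:nefcase}, this gives
\[
\limsup_T\Lambda_{B_T}(Q)\le V(\ov L+\ov Q)-V(\ov L)\le\liminf_T\Lambda_{B'_T}(Q).
\]
By Lemma~\ref{lem:key}, $\Lambda_{B_T}(Q)$ converges to the middle term. This holds for every $Q$, and $B_T$ does not depend on $Q$. So $\alb(B_T^n)$ converges to some $a_L$, and \eqref{eq:var} follows from \eqref{eq:curveclass} and \eqref{eq:DV}. Formula \eqref{eq:var} also shows that $a_L$ is independent of the metric.

The $B_T$ form a bounded approximation. Let $(B_j)$ be any other. Corollary~\ref{cor:approx}(1) and Lemma~\ref{lem:nefcase} give
\[
\limsup_j\Lambda_{B_j}(Q)\le V(\ov L+\ov Q)-\inf_jV(\ov B_j).
\]
The quadratic terms cancel, so $\limsup_j\langle\alb(B_j^n)-a_L,Q\rangle$ has an upper bound independent of $Q$. Replacing $Q$ by its positive and negative multiples shows that $\alb(B_j^n)\to a_L$.

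Finally, $(B_T+Q)$ is a bounded approximation of $L+Q$, and
\[
\alb\bigl((B_T+Q)^n\bigr)=\alb(B_T^n)+n\,\phi_{B_T^{n-1}}(Q).
\]
Passing to the limit gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:polytope}
Suppose that $\Delta(L)$ is the convex hull of finitely many points $\nu(s_i)/m_i$, with $s_i\in H^0(m_iL)$. Then $D_t(L)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the semigroup of pairs $(m,\alpha)$ with $\alpha\in\nu(mL)$. Let $\Gamma_0$ be generated by the $(m_i,\nu(s_i))$. The lattice points of the cone of $\Gamma_0$ span a finite $K[\Gamma_0]$-module, which contains $K[\Gamma]$. So $\Gamma$ is finitely generated. Superadditivity then bounds $F[m\ov L]/m$ from below, and (Y1) bounds it from above. Apply (Y3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Proposition~\ref{prop:var} gives $u_{L+Q}=u_L+Q$. By \eqref{eq:polar}, formula \eqref{eq:var} reads
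\[
D_t(L+Q)-D_t(L)=\frac{\kappa}{(n-1)!}\bigl(\hat h_L(u_L+Q)-\hat h_L(u_L)\bigr).
\]
Thus $R_t(L+Q)=R_t(L)$. Every numerically trivial line bundle defines an element of $\Pic^0(X)_\Q$, so $R_t$ is a numerical invariant. Let rational $Q$ tend to $-u_L$. Then $D_t(L+Q)\to R_t(L)$, and (Y3) gives $R_t(L)\ge0$.

If $n=1$ and $d=\deg L$, then $L$ is numerically equivalent to $dx_0$. Both endpoints of $\Delta(dx_0)=[0,d]$ are attained by sections. Hence $0\le R_t(L)\le D_t(dx_0)=0$.
\end{proof}

\section{Sharpness and uniform positivity}\label{sec:sharp}

Complete intersection flags give simplices as Okounkov bodies; see \cite{AKL14}. The last vertex need not be attained by a section. A small blow-up corrects this.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $n\ge2$. By Fujita's theorem and scaling, we may also assume that $L$ is very ample, after replacing $x_0$ by a rational point above it. Put $d=\vol(L)$. By Bertini's theorem, there are $s_1,\dots,s_{n-1}\in H^0(L)$ that cut out transversally a smooth connected curve $C$ through $x_0$. Let $g$ be its genus. Take their local equations as $t_1,\dots,t_{n-1}$, and complete these to a system of parameters.

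For large $k$, put $e=kd-2g$. The bundle $kL|_C-ex_0$ has degree $2g$, so it is globally generated. Also $H^0(X,kL)\to H^0(C,kL)$ is surjective. Hence some $s_n\in H^0(kL)$ vanishes on $C$ to order exactly $e$ at $x_0$.

The sections $s_1^k,\dots,s_{n-1}^k,s_n$ define a finite subscheme. Principalize the ideal of its part away from $x_0$, without changing $X$ near $x_0$. Let $E$ be the resulting divisor, and put $B=kL-E$. Our $n$ sections induce sections of $B$ whose only common zero is $x_0$, with intersection multiplicity $k^{n-1}e$. Thus $\deg B^n=k^{n-1}e$. Since its base locus is finite, $B$ is semiample by Zariski's theorem \cite[Rem.~2.1.32]{Laz04}.

It follows that sections of multiples of $B$ attain the points
\[
0,\quad(k,0,\dots,0),\quad\dots,\quad(0,\dots,0,k,0),\quad(0,\dots,0,e)
\]
of $\Delta(B)$. Their convex hull has volume $k^{n-1}e/n!=\vol(\Delta(B))$, so it is all of $\Delta(B)$. Lemma~\ref{lem:polytope} gives $D_t(B)=0$, and hence $R_t(B/k)=0$. Finally, $\vol(B/k)=d-2g/k\to d$.
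\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Put $\xi_L=a_L/\vol(L)\in A(K)_\R$. The approximation $(B_T)$ stays bounded over any finite extension of $K$, since $(n+1)!\,V(\ov B_T)$ is an intersection number. So moving the base point to $x\in X(\ov K)$ replaces $a_L$ by $\vol(L)(\xi_L-\iota(x))$.

The function $b\mapsto\hat h_L(Q_b)$ on $A(\ov K)$ is a real combination of canonical heights of symmetric line bundles. Hence it is at most $C_0\hat h_H(b)$ for some $C_0>0$. For $b=\phi_L(u)$, formulas \eqref{eq:square} and \eqref{eq:polar} give
\[
0\le\hat h_L(u+Q_b/C_0)\le\hat h_L(u)-\hat h_H(b)/C_0.
\]
By Theorem~\ref{thm:first}, there is therefore $C_1>0$, independent of $x$, such that
\begin{equation}\label{eq:gap}
\delta(L,x)\ge C_1\,\hat h_H(\iota(x)-\xi_L).
\end{equation}

The variety $Y=\iota(X)\ne A$ contains $0$ and generates $A$. So it is not a translate of an abelian subvariety. We use the theorem of Poonen \cite{Poo99} and Zhang \cite{Zha00}. It provides $\eps>0$ and finitely many translates $y_i+A_i\subsetneq Y_{\ov K}$ of abelian subvarieties with the following property: if $y\in Y(\ov K)$ and $\hat h_H(y-\xi)<\eps$ for some $\xi\in A(K)_\Q$, then $y$ lies in one of them. By density, the same holds for $\xi\in A(K)_\R$. Removing the preimages of these translates proves (1).

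The infimum of $\hat h_H(y-\xi_L)$ on $y_i+A_i$ is positive unless $\xi_L-y_i$ maps to $0$ in $(A/A_i)(\ov K)_\R$. If $A(K)$ is Zariski dense, this condition confines $\xi_L$ to a proper affine subspace of $A(K)_\R$. By Proposition~\ref{prop:var}, the points $\xi_{L+Q}$ with $Q\in\Pic^0(X)$ form a translate of a full lattice. One of them avoids these finitely many subspaces, and \eqref{eq:gap} proves (2).
\end{proof}

\section{The second identity}\label{sec:second}

We keep the chain of \S\ref{sec:intro-curve} and let its last point $x\in C(K)$ vary. By the product formula, the transforms depend only on the chain and on $x$. We denote them by $F_x$ and $c_x$, and we write $g$ for the genus of $C$.

For two families of norms on spaces indexed by $m$, we write $\|\cdot\|\preceq\|\cdot\|'$ if $\|\cdot\|_v\le e^{C_vm}\|\cdot\|'_v$ with $C_v$ independent of $m$. We call the families \emph{equivalent} if this holds in both directions.

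\subsection{Boundary terms on a curve}

The following lemma is a version of Ye's boundary effect \cite[\S\S3--4]{Ye26} for incomplete linear series.

\begin{lemma}\label{lem:boundary}
Let $\ov M_m$ be integral combinations of finitely many adelic line bundles on $C$. Suppose that $M_m/m\to M$ coefficientwise, with $d=\deg M>0$. Let $U_m\subset H^0(M_m)$ have codimension $o(m)$ and carry norms $\|\cdot\|'$ with $\|\cdot\|\preceq\|\cdot\|'$. Let $F_m$ be the discrete transform of $(U_m,\|\cdot\|')$ at $x$. There is $C_0$ such that, for $0<\eps<d/2$,
\[
\limsup_m\frac1{m^2}\sum_{j\notin[\eps m,(d-\eps)m]}F_m(j)\le-\kappa\hat h_C(M-dx)+C_0\eps.
\]
If $U_m=H^0(M_m)$ and the norms are equivalent to the sup norms, then the lower limit is at least $-\kappa\hat h_C(M-dx)-C_0\eps$.
\end{lemma}

\begin{proof}
There are $O(\eps m)$ terms, so errors of size $O(m)$ in each term are harmless. We may therefore choose the metrics. Add $\mathcal O(x)$ to the generators, with a semipositive extension $\ov x$. Metrize each generator $G$ as the sum of $(\deg G)\ov x$ and the flat extension of $G-(\deg G)x$ rigidified at $x$.

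Let $k_m=\lfloor(d-\eps)m\rfloor+1$ and $\ov G_m=\ov M_m-k_m\ov x$. Then $\ov G_m/m\to\ov G=\ov w+\eps\ov x$, where $w=M-dx$. By \S\ref{sec:flat}, $\ov G$ is a convex combination of rational classes that are semipositive and ample. So $\ov G(T)$ is nef for large $T$, and
\begin{equation}\label{eq:h0}
\lim_m\frac{\hat h^0(\ov G_m(mT))}{m^2}=\frac12\,\ov G(T)^2=\eps T-\kappa\hat h_C(w)+\frac{\eps^2}2\,\ov x^2.
\end{equation}
To justify the first equality, fix an effective adelic line bundle that dominates each generator and its inverse. Adding and subtracting small multiples of it places $\ov G_m$ between multiples of rational classes arbitrarily close to $\ov G$. Then use the continuity of $\avol$.

Let $U_m^+\subset H^0(G_m)$ be obtained from the sections of $U_m$ of order at least $k_m$ by division. It has dimension $\eps m+o(m)$. Lemma~\ref{lem:div} gives
\begin{align*}
\sum_{j\ge k_m}F_m(j)&\le\hat\chi(U_m^+)+O(\eps m^2),\\
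\hat\chi(U_m^+)&\le\hat h^0(\ov G_m(mT))-mT\dim U_m^++O(m\log m),
\end{align*}
where $U_m^+$ carries the sup norms of $\ov G_m$. The same lemma gives $F_m(j)\le O(m)$ for all $j$. With \eqref{eq:h0}, this proves the upper bound.

For the lower bound, apply (K) to the semigroup of combinations of degree at least $2g+1$. It shows that $\ov G_m$ is a sum of $O(m)$ members of a fixed finite subset. So $H^0(G_m)$ is spanned by products of fixed sections, and its successive minima are at most $e^{O(m)}$. For large $T$, both displayed inequalities are then equalities up to their error terms.

Likewise, the bundles $\ov M_m-j\ov x$ with $0\le j\le dm/2$ are sums of $O(m)$ members of a finite set independent of $\eps$. Products of sections that do not vanish at $x$ give $F_m(j)\ge-O(m)$ in this range. This bounds the terms with $j<\eps m$ from below.
\end{proof}

\subsection{The linear series of jets}\label{sec:jets}

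Give $W_{m,\beta}$ the quotient norms $\|f\|'_v=\inf\{\|s\|_v:s^\circ=f\}$. They are submultiplicative and independent of $x$. Their discrete transform at $x$ is $F_x[m\ov L](\beta,\cdot)$. Fix adelic metrics on the $N_i$ and on $\mathcal O(y)$ for the closed points $y\in C$. Since $\beta=O(m)$, applying Lemma~\ref{lem:div} along the chain gives $\|\cdot\|\preceq\|\cdot\|'$. This is the jet estimate of \cite[Lem.~6.2]{Ye26}.

Let $\Omega$ be a nonempty convex open set with closure in the interior of $\Delta'$. By (K), if $m$ is large and $\beta\in m\Omega$ is integral, then $W_{m,\beta}$ contains a monomial in finitely many fixed nonzero jets. Thus all these $Z_{m,\beta}$ are supported on one finite set $\Sigma$. Their coefficients are nonnegative and subadditive in $(m,\beta)$. By the limit theorem for subadditive functions \cite[\S3]{Nys14}, $Z_{m,\beta_m}/m\to Z(\beta)$ whenever $\beta_m/m\to\beta\in\Omega$, and the coefficients of $Z$ are convex and continuous.

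Put $\mu_x(\beta)=\ord_xZ(\beta)$. By (Y2), the fiber over $\beta$ of the Okounkov body at $x$ is contained in
\begin{equation}\label{eq:fiber}
[\mu_x(\beta),\ \mu_x(\beta)+d(\beta)].
\end{equation}
In particular $d(\beta)>0$.

Write $aL=G+E$, with $E$ effective and $G$ so ample that $H^0(X,G)\to H^0(C,G)$ is surjective and $\deg G|_C\ge2g+1$. Let $e^\circ$ be the leading jet of a nonzero section of $E$. Then $e^\circ H^0(C,G)\subset W_{a,\beta_0}$ for some $\beta_0$. Enlarge $\Sigma$ to contain the zeros of $e^\circ$.

For a triple $\theta=(m,\beta,Z)$, with $Z$ a divisor supported on $\Sigma$, put $M_\theta=M_{m,\beta}-Z$. Let $\mathcal C$ be the open convex cone of positive multiples of the real triples $(1,\beta,Z)$ that satisfy
\[
\beta\in\Omega,\qquad Z>Z(\beta)\text{ at each point of }\Sigma,\qquad \deg(M_{1,\beta}-Z)>0.
\]

\begin{lemma}\label{lem:complete}
Let $\theta_m=(l_m,\beta_m,Z_m)$ be integral triples such that $\theta_m/m$ converges to a point of $\mathcal C$. Then $H^0(M_{\theta_m})\subset W_{l_m,\beta_m}$ for large $m$. On these subspaces, the quotient norms are equivalent to the sup norms.
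\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of integral triples $\theta=(l,\beta,Z)$ with $Z\ge0$, $\deg M_\theta\ge2g+1$ and $H^0(M_\theta)\subset W_{l,\beta}$. It is a semigroup, by surjectivity of multiplication. It contains $\theta_0=(a,\beta_0,\mathrm{div}\,e^\circ)$. It is stable under increasing $Z$, as long as the degree condition is kept.

Take $\theta=(l,\beta,Z_{l,\beta})$ with $l$ large and $\beta\in l\Omega$. Two sections of $W_{l,\beta}$ generate $M_\theta$. By the base-point-free pencil trick,
\[
W_{l,\beta}\cdot H^0(N)=H^0(N+M_\theta)\quad\text{whenever }H^1(N-M_\theta)=0.
\]
So for large $r$, induction on $k$ gives $r\theta_0+k\theta\in\Gamma$ for all $k\ge0$.

These elements, together with those obtained by increasing $Z$, generate the whole lattice of triples. Since $Z_{l,\lfloor l\beta\rfloor}/l\to Z(\beta)$, the closed cone they span contains $\mathcal C$. By (K), $\theta_m$ is therefore a sum of $O(m)$ members of a fixed finite subset of $\Gamma$, for large $m$. This proves the inclusion. Lemma~\ref{lem:lift} and submultiplicativity give $\|\cdot\|'\preceq\|\cdot\|$. The reverse follows from the jet estimate and Lemma~\ref{lem:div}.
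\end{proof}

Fix $\beta\in\Omega$, and put
\[
\beta_m=\lfloor m\beta\rfloor,\qquad \theta_m=(m,\beta_m,Z_{m,\beta_m}),\qquad W_m=W_{m,\beta_m}\subset H^0(M_{\theta_m}).
\]
Then $M_{\theta_m}/m\to P(\beta)$. Apply Lemma~\ref{lem:complete} after increasing each coefficient of the base divisor on $\Sigma$ by $\lceil\eta m\rceil$, for small $\eta>0$. It shows that $W_m$ has codimension $o(m)$ in $H^0(M_{\theta_m})$. Consequently the fiber of the Okounkov body is exactly the interval \eqref{eq:fiber}. Set
\[
J_x(\beta)=\int_0^{d(\beta)}c_x[\ov L]\bigl(\beta,\mu_x(\beta)+r\bigr)\,dr-\kappa\hat h_C\bigl(P(\beta)-d(\beta)x\bigr)\in[-\infty,\infty).
\]

\begin{proposition}\label{prop:slice}
For every $\beta$ in the interior of $\Delta'$,
\begin{enumerate}
\item $\limsup_m m^{-2}\sum_jF_x[m\ov L](\beta_m,j)\le J_x(\beta)$;
\item $J_x(\beta)$ is independent of $x\in C(K)$.
\end{enumerate}
\end{proposition}

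\begin{proof}
For (1), apply Lemma~\ref{lem:boundary} to $W_m$ with the quotient norms. By (Y2), the terms not covered by that lemma form a Riemann sum for the integral over $[\eps,d(\beta)-\eps]$. Let $\eps\to0$.

For (2), fix an integral triple $\theta_*=(l,\beta_*,Z_*)\in\mathcal C$ with $0\ne H^0(M_{\theta_*})\subset W_{l,\beta_*}$, and a nonzero $s\in H^0(M_{\theta_*})$. Let $\delta>0$ and $k=\lceil\delta m\rceil$. The sequence $\theta_m/m$ converges to a point of the closure of $\mathcal C$. Hence $(\theta_m+k\theta_*)/m$ converges to a point of $\mathcal C$. By Lemmas \ref{lem:complete} and \ref{lem:div}, the formula
\[
\|f\|''_v=\|s^kf\|'_v
\]
defines norms on all of $H^0(M_{\theta_m})$, and they are equivalent to the sup norms. Let $\chi_m$ be the invariant $\hat\chi$ of this normed space. It does not involve $x$.

Let $F''_{m,x}$ be the discrete transform of this space at $x$, so that $\sum_jF''_{m,x}(j)=\chi_m+O(m\log m)$. Put
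\[
\alpha_{m,j}=(\beta_m,\ \ord_xZ_{m,\beta_m}+j),\qquad \alpha_x=(\beta_*,\ \ord_xs),
\]
where $s$ is viewed in $W_{l,\beta_*}$. For $j\in[\eps m,(d(\beta)-\eps)m]$ and large $m$,
\begin{equation}\label{eq:sandwich}
F_x[m\ov L](\alpha_{m,j})-C_1k\le F''_{m,x}(j)\le F_x[(m+kl)\ov L](\alpha_{m,j}+k\alpha_x).
\end{equation}
Here $C_1\ge0$ depends only on $s$. The left inequality follows by restricting to $W_m$ and using submultiplicativity. The right one follows from the product formula for the leading coefficient of $s$.

Sum over $j$, using the two-sided form of Lemma~\ref{lem:boundary} for the remaining indices. With $\delta$ fixed, let $m\to\infty$ and then $\eps\to0$. The left inequality of \eqref{eq:sandwich} at $x$ gives
\[
J_x(\beta)-C_1\delta\,d(\beta)\le\liminf_m\frac{\chi_m}{m^2}.
\]
The right inequality at another point $y$ gives
\[
\limsup_m\frac{\chi_m}{m^2}\le(1+\delta l)\int_0^{d(\beta)}c_y[\ov L]\Bigl(\frac{(\beta,\mu_y(\beta)+r)+\delta\alpha_y}{1+\delta l}\Bigr)dr-\kappa\hat h_C\bigl(P(\beta)-d(\beta)y\bigr).
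\]
The function $c_y[\ov L]$ is bounded above and continuous on the interior of the body. As $\delta\to0$, Fatou's lemma therefore gives $J_x(\beta)\le J_y(\beta)$. Exchange $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The functions $\beta\mapsto m^{-2}\sum_jF_{x_0}[m\ov L](\lfloor m\beta\rfloor,j)$ are uniformly bounded above and supported within $O(1/m)$ of $\Delta'$. Their integrals equal $\hat\chi(m\ov L)/m^{n+1}+o(1)$. Fatou's lemma and Proposition~\ref{prop:slice}(1) give $V(\ov L)\le\int_{\Delta'}J_{x_0}$. Hence
\[
R'(L):=D_t(L)-\kappa\int_{\Delta'}\hat h_C\bigl(P(\beta)-d(\beta)x_0\bigr)\,d\beta=\int_{\Delta'}J_{x_0}-V(\ov L)
\]
is nonnegative. By Proposition~\ref{prop:slice}(2), it is independent of $x_0$. The inequality also shows that $P(\beta)-d(\beta)x_0$ is square integrable, so all the integrals in the theorem converge.

Now replace $L$ by $L+Q$. By Proposition~\ref{prop:inv}, the Okounkov bodies do not change, at any point of $C$ over any finite extension of $K$. Their lower boundaries give the coefficients of $Z(\beta)$, by \eqref{eq:fiber}. Hence $\Delta'$ is unchanged and $P(\beta)$ becomes $P(\beta)+Q|_C$. Using \eqref{eq:var}, and \eqref{eq:flat} for the cycle $C$, we obtain
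\[
R'(L+Q)=R'(L)-\Bigl\langle\frac{a_L}{n!}-\int_{\Delta'}\alb(P(\beta))\,d\beta,\ Q\Bigr\rangle+\kappa\hat h_{\gamma_L}(Q).
\]
By homogeneity this holds for all $Q\in\Pic^0(X)_\Q$.

The right side is thus a nonnegative polynomial of degree at most $2$ on $\Pic^0(X)_\R$. So $\hat h_{\gamma_L}$ is positive semidefinite, and the polynomial attains a minimum $\rho\ge0$. By \eqref{eq:polar}, it is minimal at $-u'_L$ exactly when $u'_L$ solves the equation in the theorem. In that case $R'(L)=\kappa\hat h_{\gamma_L}(u'_L)+\rho$. Finally, $\rho=\inf_QR'(L+Q)$ is independent of $x_0$ and depends on $L$ only through its numerical class.
\end{proof}

\end{document}
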